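\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem*{thm*}{Theorem}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Every asymptotic divisibility number occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $r\in[1,\infty]$ is the asymptotic divisibility number of a unital simple nuclear C$^*$-algebra. This determines the range of an invariant of L.~Robert and M.~R{\o}rdam.
\end{abstract}

\maketitle

Divisibility in the Cuntz semigroup is one of the two halves of Winter's notion of pureness (\cite{W}), and its failure keeps the Jiang-Su algebra $\mathcal{Z}$ (\cite{JS}) from embedding into a C$^*$-algebra. Robert and R{\o}rdam measure this failure as follows (\cite{RR}). For a unital C$^*$-algebra $A$, let $\Div_m(A)$ be the least $\ell$ for which some $x\in\mathrm{Cu}(A)$ satisfies $mx\le[1_A]\le\ell x$, or $\infty$ if there is no such $\ell$. The \emph{asymptotic divisibility number} of $A$ is
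\[
\Div_*(A)=\liminf_{m\to\infty}\frac{\Div_m(A)}{m}.
\]
They prove that the limit exists, that it is $0$ when $A$ is properly infinite, and that it lies in $[1,\infty]$ otherwise. It is at most $1$ precisely when the unit is almost divisible, and this holds if $\mathcal{Z}$ embeds unitally into $A$ (\cite[Sections 3 and 4]{RR}). The individual numbers $\Div_m$ can misbehave even for simple AH algebras: the example of \cite{DHTW} has $\Div_3>4$, and $\Div_2$ can be arbitrarily large (\cite{RR}). To our knowledge, however, no value of $\Div_*$ strictly between $1$ and $\infty$ has been computed. One might expect a gap above $1$, since a C$^*$-algebra in which both divisibility and comparison fail by only a bounded factor is already pure (\cite{APTV}). Which numbers, then, are values of $\Div_*$? We show that there are no restrictions beyond those found in \cite{RR}, even for simple nuclear algebras.

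\begin{thm*}
Let $1\le r\le\infty$. There is a unital simple separable nuclear stably finite C$^*$-algebra $A$ such that $\Div_*(\M_d(A))=r$ for every $d\ge1$.
\end{thm*}

In particular, the unit of a simple nuclear C$^*$-algebra can be as close to almost divisible as one likes, while no matrix algebra over it contains $\mathcal{Z}$ unitally. We do not claim that our examples are AH algebras, and we do not determine the range of $\Div_*$ on that class.

The CAR algebra settles the case $r=1$, so we assume that $r>1$. We first isolate the obstruction, then build the algebra, and finally compute its invariant. We write $\theta^n$ for the trivial complex vector bundle of rank $n$, $H$ for the hyperplane bundle over $\CP^h$, and $\boxtimes$ for the external tensor product. Bundles are identified with projections, and $\xi\precsim\eta$ means that $\xi$ is isomorphic to a subbundle of $\eta$. A cohomology class in $\mathrm{H}^{2i}(\,\cdot\,;\mathbb{Z})$ is said to have degree $i$.

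Our lower bounds rest on R{\o}rdam's observation that divisibility in one tensor factor removes perforation in the other (\cite[Lemma 4.3]{R}; see also \cite{RR}). It was played against Villadsen's Chern class obstruction (\cite{V}) in \cite{DHTW}, and we follow that strategy. We need the observation in this form: \emph{if $A$ is unital, $a,b,h\ge1$ are integers, and $\Div_*(A)<b/a$, then}
\begin{equation}\label{dual}
\theta^a\otimes1_A\precsim H^{\oplus b}\otimes1_A
\quad\text{\emph{in} }\ \mathrm{C}(\CP^h)\otimes\K\otimes A .
\end{equation}
To see this, choose $m$ such that $\ell=\Div_m(A)$ satisfies $mb-\ell a\ge h$. A complex bundle of rank $n\ge h$ over a CW-complex of dimension $2h$ has a trivial subbundle of rank $n-h$ (\cite[Chapter 9]{H}), so $\theta^{\ell a}\precsim H^{\oplus mb}$. Take a positive $c\in A\otimes\K$ with $m[c]\le[1_A]\le\ell[c]$. In the Cuntz semigroup of the tensor product we have
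\[
[\theta^a\otimes1_A]\le[\theta^{\ell a}\otimes c]\le[H^{\oplus mb}\otimes c]\le[H^{\oplus b}\otimes1_A].
\]
For projections, Cuntz and Murray-von Neumann subequivalence agree, and \eqref{dual} follows.

To contradict \eqref{dual} at a prescribed fractional ratio $b/a$, we use Grassmannians. Let $\Gr(s,n)$ be the space of $s$-dimensional subspaces of $\mathbb{C}^n$, and let $F\subseteq\theta^n$ be its tautological bundle. \emph{Suppose that $1\le a<b$, $a\le s<n$ and $N\ge0$, and put $E=F\oplus\theta^N$. If $\theta^a\boxtimes E\precsim H^{\oplus b}\boxtimes E$ over $\CP^{ab}\times\Gr(s,n)$, then}
\begin{equation}\label{chern}
a(n-s)\le(b-a)(N+s).
\end{equation}
For the proof, restrict to $G=\Gr(a,n-s+a)$, embedded in $\Gr(s,n)$ by $V\mapsto V\oplus\mathbb{C}^{s-a}$. Let $S$ and $Q$ be the tautological and quotient bundles of $G$, of ranks $a$ and $n-s$. Then $c(S)c(Q)=1$, and $E$ restricts to $S\oplus\theta^{N'}$, where $N'=N+s-a$. With $y=c_1(H)$, the cohomology ring of $\CP^{ab}\times G$ is $\mathrm{H}^*(G)[y]/(y^{ab+1})$. By hypothesis $\theta^a\boxtimes E$ has a complement $C$ in $H^{\oplus b}\boxtimes E$, of rank $(b-a)(N+s)$. The Whitney formula gives
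\[
c(C)\,(1+y)^{-bN'}=c(H\boxtimes S)^b\,c(Q)^a .
\]
The left side vanishes in all degrees above $(b-a)(N+s)+ab$. On the right,
\[
c(H\boxtimes S)=\sum_{i=0}^a c_i(S)(1+y)^{a-i}
\]
is a monic polynomial of degree $a$ in $y$, so the coefficient of $y^{ab}$ is $c(Q)^a$. The component of $c(Q)^a$ in degree $a(n-s)$ is the Euler class of $Q^{\oplus a}$. This is the class of a point of $G$: the section of $Q^{\oplus a}$ defined by $a$ linearly independent vectors vanishes only at their span, and does so transversally. Thus the right side is nonzero in degree $ab+a(n-s)$, which proves \eqref{chern}.

We next assemble these bundles into nuclear building blocks, letting $n$ tend to infinity while $s$ stays fixed. Fix unital embeddings $\M_{k!}\subseteq\M_{(k+1)!}$. For integers $s,K\ge1$ with $K!>s$, let
\[
T(s,K)\subseteq\prod_{k\ge K}\mathrm{C}(\Gr(s,k!),\M_{k!})
\]
be the C$^*$-subalgebra generated by
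\begin{itemize}
\item the direct sum $J=\bigoplus_{k\ge K}\mathrm{C}(\Gr(s,k!),\M_{k!})$;
\item the sequence $f=(f_k)_{k\ge K}$ of tautological projections;
\item for each $l\ge K$ and $c\in\M_{l!}$, the sequence whose $k^{\mathrm{th}}$ term is the constant function $c$ for $k\ge l$, and $0$ for $k<l$.
\end{itemize}
The algebra $T=T(s,K)$ is separable and contains $\M_{K!}$ unitally. For $K'\ge K$, dropping the terms with $k<K'$ gives a unital $*$-homomorphism $T(s,K)\to T(s,K')$, which we call truncation.

Moreover, $T$ is nuclear. Let $I$ be the closed ideal generated by $f$. Each $f_k$ is nonzero at every point, so $I$ contains $J$, and $T/I$ is therefore a quotient of the UHF algebra $\overline{\bigcup_l\M_{l!}}$. The ideal $I$ is Morita equivalent to $fTf$. This corner has a separating family of $s$-dimensional representations, so it is subhomogeneous. Hence $I$ and $T/I$ are nuclear, and so is $T$.

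Given a projection $q\in\M_{K!}\otimes\K$, call $\mathrm{rank}(q)/K!$ its \emph{size}. The size does not change if $K$ is increased. Put
\[
D(s,K,q)=(f\oplus q)\,\big(T(s,K)\otimes\K\big)\,(f\oplus q).
\]
This is a unital separable nuclear C$^*$-algebra. If $q$ has size $\tau$, then evaluation at the $k^{\mathrm{th}}$ term maps it unitally to the algebra of endomorphisms of $F\oplus\theta^{\tau k!}$ over $\Gr(s,k!)$. Evaluating further at points of the Grassmannians, we obtain a separating family of unital finite-dimensional representations.

We can now define $A$. Choose rational numbers $r_i=b_i/a_i$, where $a_i$ and $b_i$ are positive integers, with $1<r_i\le r$ and $r_i\to r$. Set
\[
\tau_i=\frac{1}{r_i-1}=\frac{a_i}{b_i-a_i}.
\]
We shall construct unital maps $\phi_j:B_j\to B_{j+1}$ between algebras of the form
\[
B_j=\bigoplus_{i=1}^{j}\M_{d_i}\big(D(s_i,K_j,q_{i,j})\big),
\]
where $s_i=i\,a_id_i$, the $K_j$ are strictly increasing, and $q_{i,j}$ has size $(1-2^{-j})\tau_i$. The $i^{\mathrm{th}}$ summand will be responsible for the lower bound $r_i$. Simplicity will come from adding finite-dimensional representations to the connecting maps, as in \cite{G} and \cite{D}, in proportions small enough for the obstruction to survive, as in \cite{V}. We write $\phi_{l,j}:B_l\to B_j$ for the composite maps. As soon as $B_l$ is defined, we fix a dense sequence $(x_{l,n})_{n\ge1}$ in it.

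To begin, let $d_1=1$, and choose $K_1$ such that $K_1!>s_1$ and $\tau_1K_1!/2$ is an integer. Let $q_{1,1}$ be any projection of size $\tau_1/2$.

Suppose that $B_1,\dots,B_j$ and the maps between them have been defined. Taking a finite direct sum of point evaluations, we find an integer $d_{j+1}$ and a unital representation $\sigma_j:B_j\to\M_{d_{j+1}}$ with
\begin{equation}\label{detect}
\|\sigma_j(\phi_{l,j}(x_{l,n}))\|\ge\tfrac12\|\phi_{l,j}(x_{l,n})\|
\qquad(1\le l,n\le j).
\end{equation}
This determines $s_{j+1}$. Choose $K=K_{j+1}>K_j$ so large that $K!>s_{j+1}$, and that $2^{-j-1}\tau_iK!$ is an integer multiple of $d_{j+1}$ for every $i\le j+1$. For each $i\le j$, take a projection $q_i'\in\M_{K!}\otimes\K$ of size $2^{-j-1}\tau_i$ and a unital embedding
\[
\iota_i:\M_{d_{j+1}}\longrightarrow\M_{d_i}\big(q_i'(\M_{K!}\otimes\K)q_i'\big),
\]
and put $q_{i,j+1}=q_{i,j}\oplus q_i'$. Let $q_{j+1,j+1}\in\M_{K!}\otimes\K$ be any projection of size $(1-2^{-j-1})\tau_{j+1}$. This defines $B_{j+1}$. For $x=(x_1,\dots,x_j)\in B_j$, let $\bar x_i$ denote the truncation of $x_i$, and set
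\[
\phi_j(x)=\big(\bar x_1\oplus\iota_1(\sigma_j(x)),\ \dots,\ \bar x_j\oplus\iota_j(\sigma_j(x)),\ \sigma_j(x)\otimes1\big).
\]
The last entry lies in $\M_{d_{j+1}}\otimes D(s_{j+1},K,q_{j+1,j+1})$. The map $\phi_j$ is a unital $*$-homomorphism, and the induction is complete.

Let $A=\lim_{j\to\infty}(B_j,\phi_j)$. It is unital, separable and nuclear. Each $B_j$ is residually finite-dimensional, hence stably finite, and so $A$ is stably finite.

To prove that $A$ is simple, note first that $\phi_j(x)$ is full in $B_{j+1}$ whenever $x\in B_j$ is positive and $\sigma_j(x)\ne0$. This is clear in the last summand. In the $i^{\mathrm{th}}$ summand, $i\le j$, the element $\phi_j(x)$ dominates a positive multiple of a nonzero projection in $\M_{d_i}(\M_{K_{j+1}!}\otimes\K)$. Since $\M_{K_{j+1}!}$ is a simple unital subalgebra of $T(s_i,K_{j+1})$, this projection is full in $\M_{d_i}(T(s_i,K_{j+1})\otimes\K)$, and therefore in every corner containing it. Now a nonzero closed ideal of $A$ contains the image of some positive $x\in B_l$, and we may assume that this image has norm one. Choose $n$ with $\|x-x_{l,n}\|<1/4$, and let $j\ge l,n$. Then $\|\phi_{l,j}(x_{l,n})\|\ge3/4$, and \eqref{detect} gives
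\[
\|\sigma_j(\phi_{l,j}(x))\|\ge\tfrac38-\tfrac14>0 .
\]
Thus $\phi_{l,j+1}(x)$ is full, and the ideal is all of $A$.

We turn to the inequality $\Div_*(\M_d(A))\le r$, for which we may assume that $r<\infty$. Fix positive integers $m,\ell$ with $\ell>mr$. For $i\le j$, let $\tau=(1-2^{-j})\tau_i$ be the size of $q=q_{i,j}$, let $\rho=\tau K_j!$ be its rank, and choose a subprojection $p\le q$ of rank $\lfloor\rho/m\rfloor$ in $\M_{K_j!}\otimes\K$. Then $m[p]\le[f\oplus q]$. On the other hand $f\oplus q\le1\oplus q$, and $1\oplus q$ is a projection of rank $(1+1/\tau)\rho$ in $\M_{K_j!}\otimes\K$. So $[f\oplus q]\le\ell[p]$ provided that
\[
\ell\,\lfloor\rho/m\rfloor\ge(1+1/\tau)\rho .
\]
We have $\tau\ge(1-2^{-j})/(r-1)$ for all $i\le j$, and $K_j\to\infty$. Since $\ell/m>r$, the displayed inequality holds for all $i\le j$ once $j$ is large. For such $j$, each $D(s_i,K_j,q_{i,j})$ has $\Div_m\le\ell$. This property passes to finite direct sums and along unital $*$-homomorphisms, so it holds for $B_j$ and for $\M_d(A)$. Hence $\Div_m(\M_d(A))\le\lfloor mr\rfloor+1$ for every $m$, and $\Div_*(\M_d(A))\le r$.

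For the reverse inequality, fix $d$ and any $i\ge d$, and suppose that $\Div_*(\M_d(A))<r_i$. Put
\[
a=d\,d_ia_i,\qquad b=d\,d_ib_i,
\]
so that $a\le s_i$ and $(b-a)\tau_i=a$. Applying \eqref{dual} to $\M_d(A)$, with the pair $a_i,b_i$ and with $h=ab$, we get
\[
\theta^{a_i}\otimes1\precsim H^{\oplus b_i}\otimes1
\quad\text{in }\ \mathrm{C}(\CP^{ab})\otimes\K\otimes\M_d(A).
\]
A subequivalence between projections in an inductive limit already holds at a finite stage. So the same relation holds with $B_j$ in place of $A$ for some $j\ge i$. Pass to the $i^{\mathrm{th}}$ summand of $B_j$, and evaluate at the $k^{\mathrm{th}}$ term, where $k\ge K_j$. The unit of $\M_d(B_j)$ becomes the identity of $E^{\oplus dd_i}$, where
\[
E=F\oplus\theta^{N_k},\qquad N_k=(1-2^{-j})\tau_i\,k! .
\]
We conclude that $\theta^a\boxtimes E\precsim H^{\oplus b}\boxtimes E$ over $\CP^{ab}\times\Gr(s_i,k!)$. By \eqref{chern},
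\[
a(k!-s_i)\le(b-a)(N_k+s_i)\qquad(k\ge K_j).
\]
Dividing by $k!$ and letting $k\to\infty$ yields $a\le(1-2^{-j})(b-a)\tau_i=(1-2^{-j})a$, which is absurd. Therefore $\Div_*(\M_d(A))\ge r_i$ for every $i\ge d$. Since $r_i\to r$, the theorem is proved.

\end{document}
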